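\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\din}{\Delta_{i,k}^n}
\newcommand{\tN}{\widetilde N}
\newcommand{\toop}{\stackrel{\P}{\longrightarrow}}
\newcommand{\tol}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\tols}{\stackrel{\mathcal L-s}{\longrightarrow}}

\begin{document}

\title{A short proof of the limit theorems for functionals of\\ stationary increments L\'evy driven moving averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
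\maketitle

\begin{abstract}
For variational functionals of L\'evy driven moving averages sampled at high frequency, Basse-O'Connor, Heinrich and Podolskij gave a law of large numbers with three regimes, together with three weak limit theorems. We give short proofs of these results that do not rely on the earlier theory of power variation. The two random first order limits follow from one $\ell^p$ estimate, and the three weak limits follow from one martingale representation. The law of large numbers and the central limit theorem are obtained under weaker assumptions than before. The two non-Gaussian weak limit theorems need a tail condition that is missing from their original statement. We supply it and show that its exponent cannot be lowered.
\end{abstract}

\section{Introduction}

Inference for a process observed on a fine grid is usually based on sums of functions of its increments. For It\^o semimartingales the asymptotic theory of such sums is laid out in \cite{JP}. For heavy-tailed moving averages, which need not be semimartingales, the theory is more recent and its proofs are long.

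This paper concerns the process
\begin{equation}\label{X}
X_t=\int_{-\infty}^t\{g(t-s)-g_0(-s)\}\,dL_s,\qquad t\ge0,
\end{equation}
on a probability space $(\Omega,\F,\P)$. Here $L$ is a L\'evy process on $\R$ without Gaussian part, and the continuous functions $g,g_0$ are zero on $(-\infty,0)$. For a measurable function $f$, an integer $k\ge1$ and normalising constants $a_n,b_n$, the statistic of interest is
\[
V(f;k)^n=a_n\sum_{i=k}^nf(b_n\din X),\qquad \din X=\sum_{j=0}^k(-1)^j\binom kjX_{(i-j)/n}.
\]

The case $f(x)=|x|^p$ was treated by Basse-O'Connor, Lachi\`eze-Rey and Podolskij \cite{BLP}. The theorems for general $f$ are due to Basse-O'Connor, Heinrich and Podolskij \cite{BHP}, whose proofs build on \cite{BLP} at several central points. Statements and numbering from \cite{BHP} always refer to the arXiv version of June 2018. At a fixed sampling frequency, Gaussian limits were obtained in \cite{Hsi,PT,Wu}, with rates by Malliavin calculus in \cite{BPT}; see \cite{SS} for recent results on power sums under short memory. For discrete moving averages with long memory, non-Gaussian limits are derived by approximating the statistic with a sum of functions of single innovations. This idea was developed in \cite{HH,KS,Sur02,Sur04,Hon}, and a Fourier analytic version for integrable $f$ is used in \cite{LXX,XXY}.

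Our aim is to prove the three theorems of \cite{BHP} (Theorems 2.1, 2.5 and 2.6 there) directly, from standard facts on stable laws and stochastic integrals. We do not consider the functional version in \cite[Proposition 2.3]{BHP}. One of the three theorems needs a correction: \cite[Theorem 2.6]{BHP} fails for certain negative powers, and we prove it under an additional tail condition.

Section \ref{sec2} states the results and compares the proofs with the earlier ones. Section \ref{sec3} collects the tools. The law of large numbers is proved in Section \ref{sec4} and the weak limit theorems in Section \ref{sec5}. Section \ref{sec6} contains a deterministic estimate for the centring, and the counterexample.

\section{The setting and main results}\label{sec2}

Let $\nu$ be the L\'evy measure of $L$ and $\beta=\inf\{r\ge0:\int_{-1}^1|x|^r\nu(dx)<\infty\}$ its Blumenthal--Getoor index. Let $(T_m)_{m\geq1}$ enumerate the jump times of $(L_t)_{t\ge0}$ without repetition. We put
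\[
\kappa=k-\alpha,\qquad D^k\psi(t)=\sum_{j=0}^k(-1)^j\binom kj\psi(t-j),\qquad h(t)=D^kt_+^\alpha,
\]
where $\alpha$ is the exponent in the following condition.

\medskip\noindent\textbf{Assumption (A):} {\it The integrals \eqref{X} exist in the sense of \cite{RR}. We have $g\in C^k((0,\infty))$ and $g(t)\sim t^\alpha$ as $t\downarrow0$, where $\alpha>0$. For some $\delta>0$, the function $|g^{(k)}|$ is at most $Ct^{-\kappa}$ on $(0,\delta)$ and is non-increasing on $(\delta,\infty)$.}

\medskip\noindent
Assumption (A) of \cite{BHP} contains further integrability conditions on $\nu$, $g$ and $g_0$. Beyond the existence of $X$, we do not need them.

We write $S\beta S(\rho)$ for the law with characteristic function $\exp(-|\rho\theta|^\beta)$, and $S$ for a variable with law $S\beta S(1)$. If $L$ is symmetric $\beta$-stable, $\rho_L>0$ is the scale of $L_1$, and
\[
H=\alpha+1/\beta,\qquad \rho_0=\rho_L\|h\|_{L^\beta},\qquad \mu(\rho)=\E[f(\rho S)].
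\]

\subsection{Law of large numbers}

Let $(U_m)_{m\geq 1}$ be independent uniform variables on $(0,1)$, defined on an extension of the space and independent of $\F$. The symbol $\tols$ denotes $\F$-stable convergence, that is, convergence in law jointly with every $\F$-measurable variable.

\begin{theo}\label{LLN}
Let (A) hold and $\beta<2$.
\begin{itemize}
\item[(i)] Let $\kappa>0$, and let $f$ be continuous with $f(x)=O(|x|^p)$ as $x\to0$ for some $p>\beta\vee1/\kappa$. For $a_n=1$ and $b_n=n^\alpha$,
\[
V(f;k)^n\tols\sum_{m:\,T_m\in[0,1]}\ \sum_{l=0}^\infty f\big(\Delta L_{T_m}h(l+U_m)\big).
\]
\item[(ii)] Let $L$ be symmetric $\beta$-stable, $\kappa\beta>1$ and $\E|f(L_1)|<\infty$. For $a_n=1/n$ and $b_n=n^H$,
\[
V(f;k)^n\toop\mu(\rho_0).
\]
\item[(iii)] Let $(1\vee\beta)\kappa<1$, and let $f$ be continuous with $|f(x)|\le C(1\vee|x|^q)$, where $q>0$ and $q\kappa<1$. For $a_n=1/n$ and $b_n=n^k$,
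\[
V(f;k)^n\toop\int_0^1f(F_u)\,du,
\]
where $F$ is a measurable version of $F_u=\int_{-\infty}^ug^{(k)}(u-s)\,dL_s$.
\end{itemize}
\end{theo}

This contains \cite[Theorem 2.1]{BHP}. Part (i) is stated there for $f\in C^p(\R)$ with $f^{(j)}(0)=0$ for $j\le[p]$, which implies our hypothesis. The condition (A-log) of \cite{BHP} is not needed.

\subsection{Weak limit theorems}

In this subsection we work in the setting of Theorem \ref{LLN}(ii), and define
\[
\Phi_\rho(x)=\E[f(x+\rho S)]-\E[f(\rho S)].
\]
Primes denote derivatives in $x$. The function $f$ has Appell rank one at $\rho$ if $\Phi'_\rho(0)\ne0$. The next two assumptions are those of \cite{BHP}, except that we omit the bounds on derivatives in $\rho$.

\medskip\noindent\textbf{Assumption (A2):} {\it (A) holds, $|g^{(k)}(t)|\le Ct^{-\kappa}$ for all $t>0$, and $\zeta(t)=g(t)t^{-\alpha}$ and its first $k$ derivatives have finite limits as $t\downarrow0$.}

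\medskip\noindent\textbf{Assumption (B):} {\it The map $(\rho,x)\mapsto\Phi_\rho(x)$ is of class $C^{1,2}$. For each compact subset of $(0,\infty)$ there are $p\in[0,1]$ and $C>0$ such that, for $\rho$ in this set and $x,y\in\R$,}
\[
|\Phi_\rho(x)-\Phi_\rho(y)|\le C|x-y|^p,\qquad|\Phi_\rho'(x)|+|\Phi''_\rho(x)|\le C.
\]

\begin{theo}[``Short memory'']\label{CLT}
Let $\kappa\beta>2$. Assume (A2), (B) with $p<\beta/2$, and $\E[f(L_1)^2]<\infty$. Then
\[
\sqrt n\,\big(V(f;k)^n-\mu(\rho_0)\big)\tol\mathcal N(0,\eta^2),\qquad\eta^2=\lim_{m\to\infty}\eta_m^2,
\]
where $\eta_m^2=\sum_{|j|\le m}\operatorname{cov}(f(Y^m_0),f(Y_j^m))$ and $Y^m_j=\int_{j-m}^jh(j-s)\,dL_s$.
\end{theo}

Under long memory the sum of the $f(n^H\din X)$ fluctuates on a scale $n^{1/\gamma}$ with $\gamma\in(1,2)$. The next condition says that single summands are negligible on this scale.

\medskip\noindent\textbf{Assumption (T$_\gamma$):} {\it $\P(|f(S)|>t)=o(t^{-\gamma})$ as $t\to\infty$.}

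\begin{theo}[``Long memory'']\label{SLT}
Let $1<\kappa\beta<2$. Assume (A2), and (B) with $p<1/\kappa$.
\begin{itemize}
\item[(i)] Let $\kappa<1$, and assume (T$_\gamma$) with $1/\gamma=1+1/\beta-\kappa$. Then
\[
n^{\kappa-1/\beta}\big(V(f;k)^n-\mu(\rho_0)\big)\tol S\beta S(\sigma),
\]
where $\sigma=\rho_L|\Phi_{\rho_0}'(0)|\,\|g^{(k-1)}(1-\cdot)-g^{(k-1)}(-\,\cdot)\|_{L^\beta}$.
\item[(ii)] Suppose that $\Phi'_\rho(0)=0$ for all $\rho>0$, or that $\kappa>1$. Assume (T$_\gamma$) with $\gamma=\kappa\beta$. Then
\[
n^{1-1/(\kappa\beta)}\big(V(f;k)^n-\mu(\rho_0)\big)\tol\mathcal S(\kappa\beta,0,\rho_1,\eta_1),
\]
the centred $\kappa\beta$-stable law whose scale $\rho_1$ and skewness $\eta_1$ are given in \eqref{param}.
\end{itemize}
A stable law with scale zero is understood as the point mass at $0$.
\end{theo}

\begin{remark}\label{rem}
(i) In \cite[Theorem 2.6]{BHP} it is assumed that $p=1$ in the first part and $p<\beta/2$ in the second. Each choice gives $p<1/\kappa$. The case of Appell rank one with $\kappa>1$ and $1<\kappa\beta<2$ is among those left open in \cite[Remark 2.7]{BHP}. Its discrete analogue is in \cite{Sur02,Hon}.

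(ii) Condition (T$_\gamma$) holds if $\E|f(S)|^\gamma<\infty$. This covers bounded functions, $\log|x|$, the powers $|x|^q$ with $0<q\le1$ and $q<1/\kappa$, and $|x|^{-q}$ with $0<q<1/\gamma$. The condition is absent from \cite[Theorem 2.6]{BHP}. The proof there, however, uses a moment of $f(S)$ of order greater than $\gamma$, through the case $j=l=1$ of \cite[Lemma 6.2]{BHP}.

(iii) Without (T$_\gamma$) both parts are false. Let $1/\gamma<q<1$ and $f_0(x)=|x|^{-q}\1_{\{x\ne0\}}$. Take $f=f_0+\sin$ in part (i) and $f=f_0$ in part (ii). Then $f$ meets all the conditions of \cite[Theorem 2.6]{BHP}, but the normalised statistic is not tight, as we prove in Section \ref{sec6}. Since $f(S)$ has all moments of order less than $1/q$, the exponent in (T$_\gamma$) cannot be lowered.
\end{remark}

\subsection{Outline of the proofs}

\begin{itemize}
\item Theorem \ref{LLN}(i) and (iii) both follow from Lemma \ref{dec}, which bounds the vector of increments in $\ell^p$. Part (i) is the case $\kappa p>1$, combined with uniform continuity of $v\mapsto\sum_if(v_i)$ on balls. Part (iii) is the case $\kappa p<1$, combined with truncation of $f$. In \cite{BHP}, part (i) requires a Taylor expansion of $f$ and the power variation theorem of \cite{BLP}, and part (iii) requires a theorem on differentiability of paths and an approximation in Sobolev spaces. None of these is used here. We keep from \cite{BLP,BHP} the separation of large and small jumps, the use of fractional parts of jump times, and the short argument for part (ii).

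\item Theorems \ref{CLT} and \ref{SLT} follow from Lemma \ref{rep}, which writes a conditional expectation of each summand as a Poisson integral. The size of the integrand gives the Gaussian limit. Under long memory, a variance bound allows us to replace the integrand by its mean, and dominated convergence then gives both stable limits. This is a continuous time form of the reduction to single innovations mentioned above. It replaces the three separate arguments of \cite{BHP}, including the iterated martingale expansions, the domain of attraction analysis and the estimates adapted from \cite{BLP}.
\end{itemize}

\section{Preliminaries}\label{sec3}

The letters $C$ and $c$ stand for positive constants independent of $n$, and $\|\cdot\|_q$ is the norm of $L^q(\P)$. Let $N$ be the jump measure of $L$, $\lambda(ds,dx)=ds\,\nu(dx)$ its intensity, and $\tN=N-\lambda$. We use three standard facts on stochastic integrals.

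First, let $G\ge0$ be a deterministic $L$-integrable function. By the integrability criterion \cite[Theorem 2.7]{RR} and the L\'evy--It\^o decomposition, $\int1\wedge|xG(s)|^2\,d\lambda<\infty$, and there is a drift function $b_G$ with $\int G|b_G|\,ds<\infty$ such that every measurable $\psi$ with $|\psi|\le G$ is $L$-integrable and
\begin{equation}\label{LI}
\int\psi\,dL=\int\psi\, b_G\,ds+\int_{\{|x|G(s)>1\}}x\psi(s)\,dN+\int_{\{|x|G(s)\le1\}}x\psi(s)\,d\tN.
\end{equation}
In particular, if $\psi_n\to\psi$ a.e.\ and $|\psi_n|\le G$, then $\int\psi_n\,dL\to\int\psi\,dL$ in probability.

Second, for deterministic $u$ and $p\ge1$ we have (see \cite{MR})
\begin{equation}\label{mom}
\E\Big|\int u\,d\tN\Big|^p\le C_p\int|u|^p\,d\lambda+C_p\1_{\{p>2\}}\Big(\int u^2\,d\lambda\Big)^{p/2}.
\end{equation}

Third, let $\F_t$ be the completed $\sigma$-field generated by the increments of $L$ on $(-\infty,t]$. If $A$ is predictable and $\bar A(s,x)=\|A(s,x)\|_2$, the It\^o isometry and the compensation formula give
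\begin{equation}\label{L1}
\E\Big|\int A\,d\tN\Big|\le\Big(\int_{\{\bar A\le1\}}\bar A^2\,d\lambda\Big)^{1/2}+2\int_{\{\bar A>1\}}\bar A\,d\lambda.
\end{equation}

Now put $g_n(t)=n^\alpha g(t/n)$ and $\phi_n=D^kg_n$, so that $n^\alpha\din X=\int\phi_n(i-ns)\,dL_s$. The functions $\phi_n$ and $h$ vanish on $(-\infty,0]$. For $t>k$, the mean value theorem for differences gives
\begin{equation}\label{mvt}
\phi_n(t)=n^{-\kappa}g^{(k)}(\tau/n)\quad\text{for some }\tau\in[t-k,t].
\end{equation}
From now on, $G(s)=|g^{(k)}(-s)|\1_{\{s<-\delta\}}$.

\begin{lem}\label{ker}
Assume (A).
\begin{itemize}
\item[(a)] $\phi_n\to h$ locally uniformly. For every $T>0$ we have $|\phi_n(t)|\le C_T(1+t)^{-\kappa}$ on $[0,Tn]$. Such a bound holds on all of $[0,\infty)$ for $h$, and under (A2) also for $\phi_n$.
\item[(b)] $n^\kappa|\phi_n(i-ns)|\le G(s)$ for $i\ge k$ and $s<-\delta$, and $G$ is $L$-integrable.
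\end{itemize}
\end{lem}
\begin{proof}
Since $g(t)\sim t^\alpha$, we have $g_n(t)\to t_+^\alpha$ locally uniformly. This gives the convergence, and the bounds for $t\le k+1$. The other bounds on $\phi_n$ follow from \eqref{mvt}, and the bound on $h$ by letting $n\to\infty$. Finally, $\phi_1(-\,\cdot)$ is $L$-integrable because $\Delta^1_{k,k}X$ exists. By \eqref{mvt} and monotonicity, $G(s)\le|\phi_1(-s)|$ for $s<-\delta-k$, and $G$ is bounded on $[-\delta-k,-\delta]$.
\end{proof}

For the rest of this section $L$ is symmetric $\beta$-stable. Then $\nu$ is symmetric, with
\begin{equation}\label{nu}
\nu((t,\infty))=\tfrac12\tau_\beta\rho_L^\beta t^{-\beta},\qquad\tau_\beta=\Big(\int_0^\infty x^{-\beta}\sin x\,dx\Big)^{-1}.
\end{equation}
The $L$-integrable functions are those in $L^\beta$, and $Y_r(\phi)=\int\phi(r-s)\,dL_s$ has law $S\beta S(\rho_L\|\phi\|_{L^\beta})$; see \cite[Chapters 1 and 3]{ST}. By self-similarity of $L$,
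\begin{equation}\label{self}
(n^H\Delta^n_{r,k}X)_{k\le r\le n}\stackrel d=(Y_r(\phi_n))_{k\le r\le n}.
\end{equation}
The density $\pi$ of $S$ is smooth and satisfies (see \cite[Chapter 2]{Zol})
\begin{equation}\label{dens}
\pi(x)\ge c(1+|x|)^{-1-\beta},\qquad|\pi^{(j)}(x)|\le C_j(1+|x|)^{-1-\beta-j},\quad j\ge0.
\end{equation}
Hence $\mu\in C^1((0,\infty))$ when $\E|f(S)|<\infty$. Also, uniformly for $\rho$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{dom}
c\,\P(S\in\cdot)\le\P(\rho S\in\cdot)\le C\,\P(S\in\cdot).
\end{equation}
The second statement below is a variant of \cite[Lemma 2.1]{PT}.

\begin{lem}\label{cont}
Assume (A) and $\kappa\beta>1$. Then $\phi_n\to h$ in $L^\beta$. If $\E|f(S)|^q<\infty$ for some $q\ge1$, then $\|f(Y_0(\phi))-f(Y_0(h))\|_q\to0$ as $\phi\to h$ in $L^\beta$.
\end{lem}
\begin{proof}
On $[0,k+\delta n]$ use Lemma \ref{ker}(a) and dominated convergence. By Lemma \ref{ker}(b), $\int_{k+\delta n}^\infty|\phi_n|^\beta\le n^{1-\kappa\beta}\int G^\beta\to0$. The second statement is clear for bounded continuous $f$, because $Y_0(\phi)\to Y_0(h)$ in probability. Such functions are dense in $L^q(\pi(x)dx)$, and by \eqref{dom} the approximation is uniform for $\phi$ near $h$.
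\end{proof}

\section{Proof of Theorem \ref{LLN}}\label{sec4}

Fix $p>\beta$ with $\kappa p\ne1$, and $\eps\in(0,1]$. On $I=[-\delta,1]$ we split $L$ into its finitely many jumps of modulus greater than $\eps$, a linear drift, and the sum $L^\eps$ of the remaining jumps, compensated if and only if $p>1$. By \eqref{mom} and H\"older's inequality if $p>1$, and by subadditivity of $|\cdot|^p$ if $p\le1$,
\begin{equation}\label{small}
\E\Big|\int_I\psi\,dL^\eps\Big|^p\le e_\eps\int_I|\psi|^p\,ds,\qquad\text{where }e_\eps\to0\text{ as }\eps\to0.
\end{equation}
Write $|v|_p^p=\sum_i|v_i|^p$, and define vectors indexed by $k\le i\le n$ through
\[
v^n_i=n^\alpha\din X,\qquad J_i^{n,\eps}=\sum_{s\in(0,1]:\,|\Delta L_s|>\eps}\Delta L_s\,\phi_n(i-ns),\qquad K^{n,\eps}_i=\int_I\phi_n(i-ns)\,dL^\eps_s.
\]

\begin{lem}\label{dec}
Let $R^{n,\eps}=v^n-J^{n,\eps}-K^{n,\eps}$. For each $\eps$,
\[
|J^{n,\eps}|_p^p=O_\P(1+n^{1-\kappa p}),\qquad\E|K^{n,\eps}|_p^p\le Ce_\eps(1+n^{1-\kappa p}),\qquad|R^{n,\eps}|_p^p=O_\P(n^{1-\kappa p}),
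\]
with $C$ independent of $\eps$. In particular, $|v^n|_p^p=O_\P(1+n^{1-\kappa p})$.
\end{lem}
\begin{proof}
By Lemma \ref{ker}(a), $\sum_{i=k}^n|\phi_n(i-ns)|^p\le C(1+n^{1-\kappa p})$ uniformly in $s\in I$. Together with \eqref{small}, this proves the first two bounds.

The remainder has two parts. The drift on $I$ and the large jumps in $[-\delta,0)$ contribute to $\int_Ig(t-s)\,dL_s$ a multiple of $\int_0^{t+\delta}g$ and finitely many terms $\Delta L_s\,g(t-s)$ with $s<0$. These are $C^k$ functions of $t\in[0,1]$. Their contribution to $R_i^{n,\eps}$ is therefore a.s.\ $O(n^{-\kappa})$, uniformly in $i$.

The other part is $n^{-\kappa}\int\psi_{i,n}\,dL$, where $\psi_{i,n}(s)=n^\kappa\phi_n(i-ns)\1_{\{s<-\delta\}}$ satisfies $|\psi_{i,n}|\le G$. In \eqref{LI}, the first two terms are bounded by a finite random variable independent of $i$ and $n$. The third has moments of order $p\vee2$ bounded uniformly in $i$ and $n$, by \eqref{mom}. Hence $\sum_i|\int\psi_{i,n}\,dL|^p=O_\P(n)$.
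\end{proof}

\subsection{Proof of Theorem \ref{LLN}(i)}

After decreasing $p$ slightly, we have $f(x)=o(|x|^p)$ at $0$ and still $p>\beta\vee1/\kappa$. Then $\Psi(v)=\sum_if(v_i)$ is uniformly continuous on each ball $\{|v|_p^p\le M\}$ of $\ell^p$. Indeed, given $\eta>0$, choose $a>0$ such that $|f(x)|\le\eta|x|^p$ for $|x|\le2a$. Let $v,v'$ lie in the ball, with $|v-v'|_p\le a$. The indices with $|v_i|\le a$ contribute at most $2\eta M$ to $|\Psi(v)-\Psi(v')|$. There are at most $Ma^{-p}$ other indices, and $f$ is uniformly continuous on bounded sets.

Since $\kappa p>1$, Lemma \ref{dec} shows that $|v^n|_p$ is tight and that $\lim_{\eps\to0}\limsup_n\P(|v^n-J^{n,\eps}|_p>\eta)=0$ for all $\eta>0$. As $V(f;k)^n=\Psi(v^n)$, it follows that
\begin{equation}\label{appr}
\lim_{\eps\to0}\limsup_{n\to\infty}\P\big(|V(f;k)^n-\Psi(J^{n,\eps})|>\eta\big)=0\qquad\text{for all }\eta>0.
\end{equation}

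Put $\Theta(x,u)=\sum_{l\ge0}f(xh(l+u))$. For bounded $x$ and $u\in[0,1]$, the terms are at most $C|x|^p(1+l)^{-\kappa p}$ in modulus. So $\Theta$ is continuous. The series in the theorem converges absolutely, because $\sum_{s\in[0,1]}|\Delta L_s|^p<\infty$ a.s.

Fix $\eps$. Let $t_1<t_2<\cdots$ be the positive times at which $|\Delta L|>\eps$, and let $U_m^n=\lceil nt_m\rceil-nt_m$. Consider the vector with entry $\Delta L_{t_m}h(l+U_m^n)$ at position $\lceil nt_m\rceil+l$, for $t_m<1$ and $0\le l\le\sqrt n$, and with zeros elsewhere. For large $n$ these positions are distinct and lie in $\{k,\dots,n\}$. By Lemma \ref{ker}(a) and dominated convergence, the $\ell^p$ distance from this vector to $J^{n,\eps}$ tends to zero a.s. Therefore
\begin{equation}\label{clus}
\Psi(J^{n,\eps})-\sum_{m:\,t_m\le1}\Theta(\Delta L_{t_m},U^n_m)\to0\quad\text{a.s.}
\end{equation}

For each $d$ we have $(U^n_m)_{m\le d}\tols(U_m)_{m\le d}$, an observation going back to \cite{Tuk}. Indeed, $(t_1,\dots,t_d)$ has a density under every probability $\mathbb Q\ll\P$. By the Riemann--Lebesgue lemma, all non-trivial Fourier coefficients of the $\mathbb Q$-law of $(U_m^n)_{m\le d}$ on $[0,1)^d$ tend to zero.

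Since $\P(t_d\le1)\to0$ as $d\to\infty$, \eqref{clus} now yields
\[
\Psi(J^{n,\eps})\tols\sum_{m:\,T_m\in[0,1],\ |\Delta L_{T_m}|>\eps}\Theta(\Delta L_{T_m},U_m).
\]
Here we used that the $\F$-conditional law of the sum does not depend on how the jumps are enumerated. As $\eps\to0$, the right-hand side converges a.s.\ to the asserted limit. By \eqref{appr} and the approximation theorem \cite[Theorem 3.2]{Bil}, applied under each $\mathbb Q\ll\P$, the proof is complete.\qed

\subsection{Proof of Theorem \ref{LLN}(ii)}

By \eqref{self}, stationarity and Lemma \ref{cont} with $q=1$, we may replace $V(f;k)^n$ by $n^{-1}\sum_{r=k}^nf(Y_r(h))$. The sequence $(Y_r(h))$ is obtained by applying a fixed function to the shifts of the i.i.d.\ sequence $\big((L_{j+t}-L_j)_{t\in[0,1]}\big)_{j\in\Z}$. It is therefore ergodic, and Birkhoff's theorem gives the limit $\mu(\rho_0)$.\qed

\subsection{Proof of Theorem \ref{LLN}(iii)}

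Choose $p>p'>1\vee\beta\vee q$ with $\kappa p<1$. Let $F^n_u=n^k\Delta^n_{\lceil nu\rceil,k}X$ for $(k-1)/n<u\le1$, and $F_u^n=0$ otherwise. Then $V(f;k)^n=\int_0^1f(F_u^n)\,du+O(1/n)$, and Lemma \ref{dec} gives
\begin{equation}\label{Fp}
\int_0^1|F^n_u|^p\,du=n^{\kappa p-1}|v^n|_p^p=O_\P(1).
\end{equation}

Fix $u\in(0,1]$. By \eqref{mvt}, the kernel $n^\kappa\phi_n(\lceil nu\rceil-ns)$ of $F_u^n$ tends to $g^{(k)}(u-s)\1_{\{s<u\}}$ for $s\ne u$. By Lemma \ref{ker} it is dominated by $G$ on $(-\infty,-\delta)$ and bounded in $L^p(I)$, so it converges in $L^{p'}(I)$. We conclude that $F_u^n\toop F_u$: use \eqref{LI} on $(-\infty,-\delta)$, and on $I$ use \eqref{small} with exponent $p'$ for the small jumps, $L^1$ convergence for the drift and pointwise convergence for the large jumps.

If $f$ is bounded, then $\int_0^1\E|f(F_u^n)-f(F_u)|\,du\to0$, which proves the claim. In general, $F^n\to F$ in measure on $\Omega\times[0,1]$, so \eqref{Fp} and Fatou's lemma give $\int_0^1|F_u|^p\,du<\infty$ a.s. For $M\ge1$, the bounded continuous function $f_M(x)=f((-M)\vee(x\wedge M))$ satisfies $|f(x)-f_M(x)|\le CM^{q-p}|x|^p$. Apply the bounded case to $f_M$ and let $M\to\infty$, using \eqref{Fp}.\qed

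\section{Proofs of Theorems \ref{CLT} and \ref{SLT}}\label{sec5}

Put $\rho^n=\rho_L\|\phi_n\|_{L^\beta}$ and $S_n(\phi)=\sum_{r=k}^n\{f(Y_r(\phi))-\E f(Y_r(\phi))\}$. By \eqref{self}, the smoothness of $\mu$ and the deterministic estimate for $\rho^n-\rho_0$ in Lemma \ref{bias},
\begin{equation}\label{centre}
n\big(V(f;k)^n-\mu(\rho_0)\big)\stackrel d=S_n(\phi_n)+O(1+n^{2-\kappa\beta}).
\end{equation}
The error is $o(\sqrt n)$ in Theorem \ref{CLT}. In both parts of Theorem \ref{SLT} it is $o(n^{1/\gamma})$, because
\begin{equation}\label{exps}
2-\kappa\beta<\frac1{\kappa\beta}\le\frac1\gamma.
\end{equation}
The first inequality is $(\kappa\beta-1)^2>0$. In part (i), the second is $(1-\kappa)(\kappa\beta-1)\ge0$. It therefore suffices to study $S_n(\phi_n)$.

Below, $\phi$ is one of the kernels $\phi_n$ with $n$ large, or $h\1_{[0,m]}$ with $m\ge1$. By Lemma \ref{ker}, these satisfy $|\phi(t)|\le C(1+t)^{-\kappa}$ and $\int_0^1|\phi|^\beta\ge c$ with common constants. The numbers $\rho_L\|\phi\1_{[0,t]}\|_{L^\beta}$, $1\le t\le\infty$, thus lie in one compact subset of $(0,\infty)$, to which we apply (B). Put $\omega(y)=|y|\wedge|y|^p$, and note that $p<\beta$ in both theorems.

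The next lemma is an instance of the Clark--Ocone formula on Poisson space (cf.\ \cite{LP}). We derive it from It\^o's formula, since $f(Y_r(\phi))$ need not be square integrable.

\begin{lem}\label{rep}
Let $Y_r=Y_r(\phi)$ and $\rho=\rho_L\|\phi\|_{L^\beta}$. There is a predictable $A_r(s,x)$, vanishing for $s>r-1$, such that
\begin{equation}\label{CO}
\E[f(Y_r)\,|\,\F_t]-\E f(Y_r)=\int_{\{s\le t\}}A_r\,d\tN,\qquad t\le r-1.
\end{equation}
For $s\le r-1$ and $y=x\phi(r-s)$, the variable $A_r=A_r(s,x)$ satisfies
\begin{equation}\label{Aest}
|A_r|\le C\omega(y),\qquad\E A_r=\Phi_\rho(y),\qquad\|A_r-\E A_r\|_2\le C\omega(y)(1+r-s)^{(1-\kappa\beta)/2}.
\end{equation}
\end{lem}
\begin{proof}
For $s\le r-1$ let $W_s=\int_{-\infty}^s\phi(r-u)\,dL_u$, and let $\sigma_s=\rho_L\|\phi\1_{[0,r-s]}\|_{L^\beta}$ be the scale of $Y_r-W_s$. Define
\[
A_r(s,x)=\chi(W_{s-}),\qquad\text{where }\chi(z)=\Phi_{\sigma_s}(z+y)-\Phi_{\sigma_s}(z).
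\]
By (B), $|\chi|\le C\omega(y)$ and $|\chi'|\le C(1\wedge|y|)\le C\omega(y)$. Since $Y_r-W_s$ is independent of $\F_s$, we have $\E A_r=\E f(Y_r+y)-\E f(Y_r)=\Phi_\rho(y)$. The tail bound $\P(|S|>t)\le Ct^{-\beta}$ gives $\E[1\wedge(aS)^2]\le Ca^\beta$ for $a\geq0$. Hence
\[
\operatorname{var}(A_r)\le\E|\chi(W_s)-\chi(0)|^2\le C\omega(y)^2\,\E[1\wedge W_s^2]\le C\omega(y)^2\int_{r-s}^\infty|\phi|^\beta,
\]
which completes \eqref{Aest}. As $p<\beta$, \eqref{nu} gives $\int(\omega^2\wedge\omega)(x\phi(r-s))\,d\lambda=C\int|\phi|^\beta<\infty$. By \eqref{L1}, the right-hand side of \eqref{CO} is thus a well-defined martingale.

The martingale $\E[f(Y_r)\,|\,\F_t]$ equals $\mu(\sigma_t)+\Phi_{\sigma_t}(W_t)$. This is a $C^{1,2}$ function of the continuous monotone function $\sigma$ and of the semimartingale $W$, which has no continuous martingale part. By It\^o's formula the martingale is purely discontinuous, and its jumps are $A_r(t,\Delta L_t)$. Purely discontinuous martingales with the same jumps have the same increments \cite[Corollary I.4.19]{JS}. Both sides of \eqref{CO} tend to zero as $t\to-\infty$, so they agree.
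\end{proof}

\subsection{Proof of Theorem \ref{CLT}}

We combine truncation of the kernel, as in \cite{Hsi,PT,BHP}, with the projection method of \cite{Han,Wu}. Let $P_j=\E[\,\cdot\,|\,\F_j]-\E[\,\cdot\,|\,\F_{j-1}]$. Since $2p<\beta$, we have $\int\omega(xz)^2\,\nu(dx)=C|z|^\beta$. So Lemma \ref{rep} and the It\^o isometry give
\[
\|P_{-j}f(Y_0(\phi))\|_2^2\le C\int_j^{j+1}|\phi|^\beta\le C(1+j)^{-\kappa\beta},\qquad j\ge1.
\]
The final bound also holds for $j=0$, by \eqref{dom}. We have $S_n(\phi)=\sum_{j\ge0}\sum_{r=k}^nP_{r-j}f(Y_r(\phi))$ in $L^2$, and for fixed $j$ the projections $P_{r-j}$ have orthogonal ranges. For any two of our kernels $\phi$ and $\psi$, stationarity therefore yields
\[
n^{-1/2}\|S_n(\phi)-S_n(\psi)\|_2\le\sum_{j\ge0}\min\Big\{\|f(Y_0(\phi))-f(Y_0(\psi))\|_2,\ C(1+j)^{-\kappa\beta/2}\Big\}.
\]
Since $\kappa\beta>2$, Lemma \ref{cont} and dominated convergence show that the right-hand side tends to zero as $\phi,\psi\to h$ in $L^\beta$.

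The summands of $S_n(h\1_{[0,m]})$ are stationary, square integrable and $m$-dependent. Thus $n^{-1/2}S_n(h\1_{[0,m]})$ converges in law to $\mathcal N(0,\eta_m^2)$, and its $L^2$ norm converges to $\eta_m$ \cite[Theorem 6.4.2]{BD}. Applied to two truncations of $h$, the last display shows that $(\eta_m)$ is a Cauchy sequence. Applied to $\phi_n$ and $h\1_{[0,m]}$, it shows that
\[
\lim_{m\to\infty}\limsup_{n\to\infty}n^{-1/2}\|S_n(\phi_n)-S_n(h\1_{[0,m]})\|_2=0.
\]
The theorem follows.\qed

\subsection{Proof of Theorem \ref{SLT}}

Take $\phi=\phi_n$ in Lemma \ref{rep}. Put $c_n=n^{1/\gamma}$, $B_n=\sum_{r=k}^n(A_r-\E A_r)$ and
\[
M_n=\sum_{r=k}^n\big\{f(Y_r)-\E[f(Y_r)\,|\,\F_{r-1}]\big\},\qquad u_n(s,x)=\sum_{r=k}^n\Phi_{\rho^n}\big(x\phi_n(r-s)\big)\1_{\{r-s\ge1\}}.
\]
Then
\begin{equation}\label{main}
S_n(\phi_n)=M_n+\int B_n\,d\tN+\int u_n\,d\tN.
\end{equation}

The map $(s,x)\mapsto(ns,n^{1/\beta}x)$ preserves $\lambda$. The function $w(s,x)=|x|(1+|s|)^{-\kappa}$ satisfies $\lambda(w>t)=Ct^{-\beta}$, so $\int w^{2b}\wedge w^b\,d\lambda<\infty$ for $b\in(\beta/2,\beta)$. Hence \eqref{L1} and dominated convergence give the following criterion.

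\begin{lem}\label{crit}
Let $Z_n$ be predictable and $b\in(\beta/2,\beta)$. If the functions $\|Z_n(ns,n^{1/\beta}x)\|_2$ tend to zero $\lambda$-a.e.\ and are bounded by $Cw^b$, then $\int Z_n\,d\tN\to0$ in $L^1$.\qed
\end{lem}

We will also use that $1+|\lceil nt\rceil-ns|\ge n|t-s|$. For $0<e<1$ this implies
\begin{equation}\label{sum}
\sum_{r=k}^n(1+|r-ns|)^{-e}\le n^{1-e}\int_0^1|t-s|^{-e}\,dt\le Cn^{1-e}(1+|s|)^{-e}.
\end{equation}

\medskip\noindent\emph{Estimation of $M_n$.} This is the only step that uses (T$_\gamma$). The summands are martingale differences. Splitting $f$ at the level $c_n$ and using \eqref{dom}, we get
\[
\E|M_n|\le C\big(n\E[f(S)^2\1_{\{|f(S)|\le c_n\}}]\big)^{1/2}+Cn\E[|f(S)|\1_{\{|f(S)|>c_n\}}].
\]
As $1<\gamma<2$, the two expectations are $o(c_n^{2-\gamma})$ and $o(c_n^{1-\gamma})$. Hence $\E|M_n|=o(c_n)$.

\medskip\noindent\emph{Estimation of $\int B_n\,d\tN$.} Choose $b\in[p,1]$ with $\beta/2<b<1/\kappa$. Then $b<\beta$ and $\omega(y)\le|y|^b$. Put
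\[
\theta=\kappa b\in(1/2,1),\qquad e=\theta+(1-\theta)(\kappa\beta-1)\in(\theta,1).
\]
Since $1-\theta<1/2$, \eqref{Aest} gives $\|A_r-\E A_r\|_2\le C|x|^b(1+|r-s|)^{-e}$. By \eqref{sum},
\[
\|B_n(ns,n^{1/\beta}x)\|_2\le Cn^{b/\beta+1-e}\,w(s,x)^b,\qquad\frac b\beta+1-e=\theta\,\frac1{\kappa\beta}+(1-\theta)(2-\kappa\beta).
\]
The exponent is less than $1/\gamma$ by \eqref{exps}. Lemma \ref{crit} shows that $c_n^{-1}\int B_n\,d\tN\to0$ in $L^1$.

\medskip\noindent\emph{The main term.} Let $\tilde u_n(s,x)=c_n^{-1}u_n(ns,n^{1/\beta}x)$. In each part we find a function $u$ and an exponent $b\in(\beta/2,\beta)$ such that
\begin{equation}\label{goal}
\tilde u_n\to u\quad\lambda\text{-a.e.},\qquad|\tilde u_n|\le Cw^b.
\end{equation}
Lemma \ref{crit} then gives $c_n^{-1}\int u_n\,d\tN-\int u(s/n,x/n^{1/\beta})\,d\tN\to0$ in $L^1$. By invariance of $\lambda$, the last integral has the law of $\int u\,d\tN$ for every $n$. In view of \eqref{main}, we obtain $c_n^{-1}S_n(\phi_n)\tol\int u\,d\tN$.

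\medskip\noindent\emph{Proof of \eqref{goal} in part (i).} With $r=\lceil nt\rceil$,
\[
\tilde u_n(s,x)=\int_0^1n^{\kappa-1/\beta}\,\Phi_{\rho^n}\big(n^{1/\beta}x\phi_n(r-ns)\big)\1_{\{r\ge k,\ r-ns\ge1\}}\,dt.
\]
Since $|\Phi_{\rho^n}(y)|\le C|y|$, the integrand is bounded by $C|x||t-s|^{-\kappa}$. As $\kappa<1<\beta$, this gives the bound in \eqref{goal} with $b=1$.

For $t<s$ the integrand vanishes. For $t>s$ we have $n^\kappa\phi_n(r-ns)\to g^{(k)}(t-s)$ by \eqref{mvt}, while $n^{1/\beta-\kappa}\to0$ and $\rho^n\to\rho_0$. So the integrand tends to $\Phi'_{\rho_0}(0)\,x\,g^{(k)}(t-s)$. By (A2) and $\alpha>k-1$ we have $g^{(k-1)}(0+)=0$. Dominated convergence now gives \eqref{goal} with
\[
u(s,x)=\Phi'_{\rho_0}(0)\,x\,\{g^{(k-1)}(1-s)-g^{(k-1)}(-s)\}.
\]
Thus $\int u\,d\tN=\Phi'_{\rho_0}(0)\int\{g^{(k-1)}(1-s)-g^{(k-1)}(-s)\}\,dL_s$, which has law $S\beta S(\sigma)$.

\medskip\noindent\emph{Proof of \eqref{goal} in part (ii).} Now $c_n^\kappa=n^{1/\beta}$, $c_n\to\infty$ and $c_n/n\to0$. With $r=\lceil ns+c_nt\rceil$,
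\[
\tilde u_n(s,x)=\int_0^\infty\Phi_{\rho^n}\big(xc_n^\kappa\phi_n(r-ns)\big)\1_{\{k\le r\le n,\ r-ns\ge1\}}\,dt.
\]
Let $m=1$ if $\kappa>1$. Otherwise let $m=2$; in that case $\Phi_{\rho^n}'(0)=0$. By (B),
\[
|\Phi_{\rho^n}(y)|\le C\varpi(y),\qquad\text{where }\varpi(y)=|y|^m\wedge|y|^p\ \text{ and }\ p<1/\kappa<m.
\]
Since $r-ns\ge c_nt$, the integrand is bounded by $C\varpi(xt^{-\kappa})$, whose integral over $t>0$ is $C|x|^{1/\kappa}$. For $|s|>2$ we use $\varpi(y)\le|y|^{1/\kappa}$ in the sum defining $u_n$, and get
\[
|\tilde u_n(s,x)|\le C|x|^{1/\kappa}\sum_{r=k}^n|r-ns|^{-1}\le C|x|^{1/\kappa}/|s|.
\]
This proves the bound in \eqref{goal} with $b=1/\kappa\in(\beta/2,\beta)$.

By (A2) and Leibniz' rule, $t^\kappa g^{(k)}(t)\to k_\alpha=\alpha(\alpha-1)\cdots(\alpha-k+1)$ as $t\downarrow0$. So \eqref{mvt} gives $c_n^\kappa\phi_n(r-ns)\to k_\alpha t^{-\kappa}$ for each $t>0$. The indicator tends to $\1_{(0,1)}(s)$ for $s\notin\{0,1\}$. Dominated convergence gives \eqref{goal} with
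\[
u(s,x)=\1_{(0,1)}(s)\,K_{\operatorname{sign}x}\,|x|^{1/\kappa},\qquad K_\pm=\int_0^\infty\Phi_{\rho_0}(\pm k_\alpha t^{-\kappa})\,dt.
\]
The variable $\int u\,d\tN$ is centred and infinitely divisible, with no Gaussian part. By \eqref{nu}, its L\'evy measure has the tails $\lambda(\pm u>t)=c_\pm t^{-\kappa\beta}$. It is therefore $\kappa\beta$-stable, with
\begin{equation}\label{param}
c_\pm=\frac{\tau_\beta\rho_L^\beta}2\Big\{(\pm K_+)_+^{\kappa\beta}+(\pm K_-)_+^{\kappa\beta}\Big\},\qquad\rho_1=\Big(\frac{c_++c_-}{\tau_{\kappa\beta}}\Big)^{1/(\kappa\beta)},\qquad\eta_1=\frac{c_+-c_-}{c_++c_-}.
\end{equation}
This completes the proof.\qed

\medskip
The numbers $K_\pm$ are called $\kappa_\pm$ in \cite{BHP}. The formulas for $c_\pm$ printed there have $\rho_L|K_\pm|^{\kappa}$ in place of $\frac12\rho_L^\beta|K_\pm|^{\kappa\beta}$, and $\tau_1=\pi/2$ in place of $2/\pi$. They should be read as in \eqref{nu} and \eqref{param}.

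\section{Auxiliary results}\label{sec6}

The estimate for $\rho^n-\rho_0$ used in \eqref{centre} is quoted in \cite{BHP} from \cite{BLP}. We include a proof to keep the paper self-contained. For $\beta<1$ it requires some information on the zeros of $h$. Let $O=(0,k)$ if $\alpha\in\N$, and $O=(0,\infty)$ otherwise.

\begin{lem}\label{zeros}
Let $0<\alpha<k$. Near each zero $t_0\in O$ of $h$ we have $|h(t)|\ge c|t-t_0|$. In particular, $|h|^{\beta-1}$ is locally integrable on $O$.
\end{lem}
\begin{proof}
Let $a=\alpha-\lceil\alpha\rceil\in(-1,0]$ and $\psi_i(t)=D^k(t^{a+i}\1_{\{t>0\}})$, so that $h=\psi_{\lceil\alpha\rceil}$. The integers $1,\dots,k$ cut $O$ into open intervals $O_0,\dots,O_{\ell-1}$, where $\ell=k$ if $a=0$ and $\ell=k+1$ if $a<0$. Note that $1\le\lceil\alpha\rceil\le\ell-1$.

The polynomials $Q_{k,J}(z)=\sum_{j\le J}(-1)^{J-j}\binom kjz^j$ satisfy
\[
Q_{k,0}=1,\qquad Q_{k,k}=(z-1)^k,\qquad Q_{k,J}=\binom{k-1}Jz^J+(z-1)Q_{k-1,J-1}.
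\]
By induction, $Q_{k,J}(z)\ge1$ for $z\ge1$ and $J<k$. On $O_J$, the function $(-1)^J\psi_0(t)$ equals $Q_{k,J}(1)$ if $a=0$, and it equals $\Gamma(-a)^{-1}\int_0^\infty e^{-ty}y^{-a-1}Q_{k,J}(e^y)\,dy$ if $a<0$. So it is positive and bounded away from zero on bounded subsets of $O_J$.

For $1\le i\le\ell-1$, the function $\psi_i$ is a primitive of $(a+i)\psi_{i-1}$. It tends to zero at both ends of $O$, because $0<a+i<k$. This proves the lemma when $h=\psi_1$. It also shows that $\psi_1$, being strictly monotone on each $O_J$, has at most $\ell-2$ zeros in $O$.

Let $z_i$ be the number of zeros of $\psi_i$ in $O$. For $i\ge2$, let $z_i'$ be the number of those at which $\psi_i'$ also vanishes. Rolle's theorem gives $z_{i-1}\ge z_i+1+z_i'$ for $2\le i\le\ell-1$. Summing over $i$, we obtain $\ell-2\ge z_1\ge\ell-2+\sum_iz_i'$. Hence all zeros of $\psi_2,\dots,\psi_{\ell-1}$ are simple.
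\end{proof}

\begin{lem}\label{bias}
Assume (A2), $\kappa\beta>1$ and $\kappa\beta\ne2$. Then $|\rho^n-\rho_0|\le C(n^{-1}+n^{1-\kappa\beta})$.
\end{lem}
\begin{proof}
It suffices to bound the integral of $d_n=\big||\phi_n|^\beta-|h|^\beta\big|$. By Lemma \ref{ker}(a), the interval $[n,\infty)$ contributes $O(n^{1-\kappa\beta})$. On $(0,1]$, the function $g(t)-t^\alpha=t^\alpha(\zeta(t)-1)$ is $O(t^{\alpha+1})$, and its $k$th derivative is $O(t^{1-\kappa})$. Applying \eqref{mvt} to this function when $t>k+1$, we get
\[
|\phi_n(t)-h(t)|\le Cn^{-1}(1+t)^{1-\kappa},\qquad0\le t\le n.
\]
If $\beta\ge1$, it follows that $d_n(t)\le Cn^{-1}(1+t)^{1-\kappa\beta}$ on $[0,n]$, and integration gives the claim.

Let $\beta<1$. Then $d_n\le|h|^{\beta-1}|\phi_n-h|$ wherever $h\neq0$, since $|z^\beta-1|\le|z-1|$ for $z\ge0$. By Lemma \ref{zeros}, each compact subset of $O$ contributes $O(1/n)$. So does $[0,1]$, where $\phi_n(t)=h(t)\zeta(t/n)$. If $\alpha\notin\N$, then $k_\alpha\neq0$ and $|h(t)|\ge ct^{-\kappa}$ for $t\ge k+1$. The interval $[k+1,n]$ is then handled as for $\beta\ge1$.

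If $\alpha\in\N$, it remains to treat $[k-1,n]$. Extend $\zeta$ to a $C^k$ function on $[-1,1]$. Then $t^\alpha\zeta(t)$ is $C^k$ there too, so $D^k(t^\alpha\zeta(t/n))=O(n^{-\kappa})$ on $[k-1,n]$, while $D^kt^\alpha=0$. These two differences deviate from $\phi_n(t)$ and $h(t)$ only in the term $j=k$, and only when $t<k$. Consequently
\[
\phi_n(t)=h(t)\,\zeta\big((t-k)/n\big)+O(n^{-\kappa}),\qquad k-1\le t\le n.
\]
Thus $d_n\le C(|h|^\beta/n+n^{-\kappa\beta})$ on this interval, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem}(iii)]
We have $f\in L^1(\R)+L^\infty(\R)$ and $\E f(x+\rho S)=\int f(y)\rho^{-1}\pi((y-x)/\rho)\,dy$. By \eqref{dens}, $\Phi_\rho(x)$ and each of its partial derivatives are bounded, locally uniformly in $\rho$. So (B) holds for every $p\in[0,1]$, also in the form stated in \cite{BHP}. As $f_0$ is even, $\Phi_\rho'(0)$ equals $0$ for $f=f_0$ and $e^{-\rho^\beta}$ for $f=f_0+\sin$. The conditions on the Appell rank are therefore met.

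Suppose that the normalised statistic is tight. The two integrals in \eqref{main} were shown to be $O_\P(c_n)$ without using (T$_\gamma$), and the sine satisfies (T$_\gamma$). Since $c_n=o(n^q)$, it follows that
\[
\sum_{r=k}^n\xi_r\toop0,\qquad\text{where }\xi_r=n^{-q}\big\{f_0(Y_r)-\E[f_0(Y_r)\,|\,\F_{r-1}]\big\}.
\]
Given $\F_{r-1}$, the density of $Y_r$ is at most $C$. It is at least $c$ on $[-1,1]$ on the event $E_r=\{|\int_{-\infty}^{r-1}\phi_n(r-s)\,dL_s|\le1\}$, and $\P(E_r)\ge c$. Hence, for $y>0$,
\[
\xi_r\ge-Cn^{-q},\qquad\P(\xi_r>y\,|\,\F_{r-1})\le Cn^{-1}y^{-1/q},\qquad\P(\xi_r>1\,|\,\F_{r-1})\ge cn^{-1}\1_{E_r}.
\]
For $y$ bounded below, $e^{-y}-1+y$ is comparable to $y^2\wedge|y|$. Since $\E[\xi_r\,|\,\F_{r-1}]=0$ and $1<1/q<2$, we obtain
\[
\E[e^{-2\xi_r}\,|\,\F_{r-1}]\le1+C/n,\qquad m_r:=\E[e^{-\xi_r}\,|\,\F_{r-1}]\ge1+cn^{-1}\1_{E_r}.
\]
By the first bound, $\exp(-\sum_r\xi_r)$ is bounded in $L^2$, so it converges to $1$ in $L^1$. By the second,
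\[
1=\E\Big[\prod_{r=k}^n\frac{e^{-\xi_r}}{m_r}\Big]\le\E\Big[\Big(1+\frac cn\sum_{r=k}^n\1_{E_r}\Big)^{-1}\Big]+o(1)\le1-c'+o(1)
\]
for some $c'>0$. This is a contradiction.
\end{proof}

\end{document}
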